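# Uniqueness and Nonlinear Stability of Counterpropagating Quasi-Phase-Matched Quadratic Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the four-wave model of counterpropagating quasi phase matching has exactly one fundamental soliton for all admissible parameters, and that this soliton has no oscillatory instabilities. We also prove nonlinear stability outside two explicit corners of the parameter plane, and find the exact limiting extent of the instability in these corners.

---

Spatial solitons in quadratic media are bound states of a light beam and its second harmonic (see the review [1]). Kolossovski, Buryak and Sammut [2] showed that a quasi-phase-matching (QPM) grating can bind two forward and two backward waves into such a state. They computed the solitons numerically and obtained, by asymptotic expansion, a determinant condition for the stability threshold like that known for three waves [3]. Numerical evaluation of this condition gave two small unstable regions. Their instability criterion holds near the threshold, and they left open whether oscillatory instabilities can occur.

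The closest rigorous results concern fewer waves. Lopes proved uniqueness of the two-wave soliton in one dimension [4], and uniqueness and stability of phase-matched three-wave solitons with two equal propagation constants [5]. Hirayama and Ikeda constructed two-parameter three-wave ground states and proved stability of sets of such states [6]. Chen and Wang recently proved uniqueness and nondegeneracy for two waves in up to five dimensions, and announced a three-wave extension [7]. The stationary counterpropagating problem reduces to one of these systems only when its two harmonics have equal detunings. In this work we treat all admissible detunings and derive explicit stability domains without numerics.

We consider the model of Ref. [2] for the fundamental waves $V^\pm$ and second harmonics $W^\pm$ in a slab waveguide:

$$
\begin{gathered}
im\,\partial_z\psi+\partial_x^2\psi-A\psi+N(\psi)=0,\qquad \psi=(V^+,V^-,W^+,W^-),\\
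N=\big((W^++W^-)V^{-*},\ (W^++W^-)V^{+*},\ 2V^+V^-,\ 2V^+V^-\big).
\end{gathered}\tag{1}
$$

Here $m=\mathrm{diag}(1,-1,\sigma,-\sigma)$ and $A=\mathrm{diag}(a,b,c_+,c_-)$, with

$$c_\pm=c\pm\varepsilon,\qquad c=\sigma\delta,\qquad \varepsilon=\sigma(a-b).$$

The propagation constant shifts $a,b>0$ are called $\alpha_\pm$ in Ref. [2], and $\delta$ is the mismatch. Physically $\sigma=2$, but any $\sigma>0$ is allowed. In terms of $\gamma=b/a$ and $\alpha=\delta/a$, the admissible domain $A>0$ is $\gamma>0$, $\alpha>|1-\gamma|$.

We use the scalar product $\langle\phi,\psi\rangle=\sum_i g_i\int\phi_i^*\psi_i\,dx$ with $g=(1,1,\frac12,\frac12)$. System (1) is invariant under translations and two phase rotations, and conserves

$$
S=\langle\psi,(A-\partial_x^2)\psi\rangle-2\,\mathrm{Re}\!\int V^+V^-(W^++W^-)^*dx,\qquad Q_{1,2}=\langle\psi,B_{1,2}\psi\rangle,
$$

where $B_1=\mathrm{diag}(1,0,\sigma,-\sigma)$ and $B_2=\mathrm{diag}(0,1,-\sigma,\sigma)$. By a (fundamental) soliton we mean a solution $U=(u,v,w_+,w_-)\in H^1$, with positive components, of

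$$
-u''+au=vw,\quad -v''+bv=uw,\quad -w_\pm''+c_\pm w_\pm=2uv,\quad w=w_++w_-. \tag{2}
$$

Substituting $\psi=U+p+iq$ and linearising gives, for modes proportional to $e^{\lambda z}$,

$$\lambda mp=L_-q,\qquad \lambda mq=-L_+p. \tag{3}$$

The operators $L_\pm$ are half the Hessians of $S$ in the real and imaginary directions. In particular $L_+=A-\partial_x^2-M$, where the real Jacobian matrix $M=N'(U)$ has nonnegative entries. The threshold of Ref. [2] is $J=0$, where

$$J=\partial(Q_1,Q_2)/\partial(a,b)$$

is evaluated on the solitons at fixed $\delta$. Our results are as follows.

**(A)** *For all admissible parameters there is exactly one soliton, up to translation. It depends smoothly on the parameters. The operator $L_+$ has one negative eigenvalue, and its kernel is spanned by $U'$.*

**(B)** *Every eigenvalue $\lambda$ is real or purely imaginary. If $J>0$ there is exactly one exponentially growing mode, and if $J\le0$ there is none. If $J<0$ the soliton is nonlinearly stable: solutions that start sufficiently near $U$ in $H^1$ stay, for all $z$, within any prescribed distance of its translates and phase rotations.*

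**(C)** *We have $J<0$ whenever*

$$\tfrac14\le\gamma\le4\qquad\text{or}\qquad\alpha\ge4|1-\gamma|, \tag{4}$$

*and also, for each fixed $\gamma$, when $\alpha$ is sufficiently close to the cutoff $|1-\gamma|$. For $a=1$ and fixed $\alpha>1$,*

$$\lim_{\gamma\to0}\gamma J=-\frac{\sigma^2}{16\alpha^2}\,(\alpha^4-12\alpha^2+15). \tag{5}$$

We begin with existence. Maximise $P=\int uvw\,dx$ over real $U$ with $\langle U,(A-\partial_x^2)U\rangle=1$. By symmetric rearrangement we may use nonnegative, even functions that decrease in $|x|$. Sets of such functions bounded in $H^1$ are precompact in $L^3$, so a maximiser exists. A multiple of it solves (2), and it is positive because the Green functions are positive. Maximality gives $L_+\ge0$ on a hyperplane, while $\langle U,L_+U\rangle=-3P<0$. For this soliton, therefore, $L_+$ has exactly one negative eigenvalue.

Now let $U$ be any soliton. It is smooth and decays exponentially with all its derivatives. If $Z$ is the positive part of $U(x)-U(2x_0-x)$ on $x>x_0$, the integral form of (2) gives

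$$\|Z\|_2\le\mathrm{const}\,\|U\|_{L^2(\{Z\ne0\})}\|Z\|_2.$$

The Green functions are even and strictly decreasing in $|x|$, and $N$ is increasing and couples all components. The moving-plane method in integral form [8] thus applies: after a translation, $U$ is even and $Y=-U'>0$ for $x>0$. Since $L_+Y=0$, functions $\phi_i=Y_i\theta_i$ in $H^1_0(0,\infty)$ satisfy

$$
\langle\phi,L_+\phi\rangle=\sum_i g_i\!\int Y_i^2\theta_i'^2+\sum_{i<j}g_i\!\int M_{ij}Y_iY_j(\theta_i-\theta_j)^2\ge0. \tag{6}
$$

Hence the odd part of $\ker L_+$ is spanned by $U'$.

Next we show that the components of $U$ are superpositions of Gaussians, by the argument used for two waves in Ref. [7]. Put $Y^{(n)}=x^n(-x^{-1}\partial_x)^nU$ for $x>0$. Differentiating (2) shows that $[L_++n(n-1)x^{-2}]Y^{(n)}$ is a sum, with positive coefficients, of products of components of $Y^{(k)}$ and $Y^{(n-k)}$, $0<k<n$. By induction this sum is nonnegative. Pairing it with the negative part $\phi$ of $Y^{(n)}$ gives $\langle\phi,[L_++n(n-1)x^{-2}]\phi\rangle\le0$, so $\phi=0$ for $n\ge2$ by (6).

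Each component is thus completely monotone in $x^2$. By Bernstein's theorem it lies in the class $\mathcal G$ of nonzero, bounded, integrable functions

$$f(x)=\int_{(0,\infty)}e^{-x^2/4r}\,\nu_f(dr),\qquad \nu_f\ge0 .$$

To compare the widths of such functions, let $\nu_f^s$ be the probability measure proportional to $(1+s/r)^{-1/2}\nu_f(dr)$. We write $f\preceq\tilde f$ if, for every $s\ge0$, the measure $\nu^s_f$ is stochastically smaller than $\nu^s_{\tilde f}$. This means that it gives no larger a mean to any nondecreasing function of $r$. The relation ignores amplitudes and has three properties:

1. If $f\preceq\tilde f$, then $f/f(0)\le\tilde f/\tilde f(0)$, and $(e^{s\partial_x^2}\tilde f)(0)/(e^{s\partial_x^2}f)(0)$ is nondecreasing in $s$.
2. For all $f_1,f_2\in\mathcal G$, $f_1\preceq f_1*f_2$.
3. If $f_1\preceq\tilde f_1$ and $f_2\preceq\tilde f_2$, then $f_1f_2\preceq\tilde f_1\tilde f_2$ and $f_1*f_2\preceq\tilde f_1*\tilde f_2$.

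Property 1 follows from the case $s=0$ and from the identity

$$-\partial_s\ln(e^{s\partial_x^2}f)(0)=\tfrac12\int(r+s)^{-1}\nu_f^s(dr).$$

For the others, note first that $\nu_f^s$ increases stochastically with $s$, because $(r+s)/(r+s')$ increases with $r$ when $s'>s$. Direct calculation gives the following descriptions.

- The measure $\nu^s_{f_1f_2}$ is the law of $r_1r_2/(r_1+r_2)$ under $\nu_{f_1}\otimes\nu_{f_2}$ weighted by $(1+s/r_1+s/r_2)^{-1/2}$. Given $r_2$, the law of $r_1$ is $\nu_{f_1}^{s'}$ with $s'=sr_2/(s+r_2)$.
- The measure $\nu^s_{f_1*f_2}$ is the law of $r_1+r_2$ with the weight $[r_1r_2/(r_1+r_2+s)]^{1/2}$. Given $r_2$, the law of $r_1$ is $\nu_{f_1}^{s'}$ with $s'=s+r_2$.

The second description proves property 2. For property 3 we use Holley's coupling [9]. Resample $r_1$ and $r_2$ alternately from their conditional laws, for $(f_1,f_2)$ and for $(\tilde f_1,\tilde f_2)$, from the same starting point and with the same random quantiles. Since $s'$ is nondecreasing in the conditioning variable, the inequalities $r_1\le\tilde r_1$ and $r_2\le\tilde r_2$ persist. All the measures $\nu^{s'}_f$ exceed a fixed positive multiple of $\min(1,\sqrt r)\,\nu_f$, so by Doeblin's theorem each chain converges to its joint law. Both $r_1+r_2$ and $r_1r_2/(r_1+r_2)$ are increasing in each variable, and property 3 follows. Related monotonicity is used for random surfaces with Gaussian-mixture weights [10], where the analogue of our iteration below is the wired boundary condition.

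Put $(u_1,u_2,u_3)=(u,v,w)$ and $f_j=u_ku_l$, where $\{j,k,l\}=\{1,2,3\}$. Equations (2) become

$$
\begin{gathered}
u_j=K_j*f_j,\qquad K_j(x)=\int_0^\infty\mu_j(t)\,\frac{e^{-x^2/4t}}{\sqrt{4\pi t}}\,dt,\\
\mu_1=e^{-at},\qquad\mu_2=e^{-bt},\qquad\mu_3=4e^{-ct}\cosh\varepsilon t .
\end{gathered}\tag{7}
$$

Thus $K_j\in\mathcal G$, and the measure $\mu_j^s\equiv\nu^s_{K_j}$ is proportional to $\mu_j(t)(t+s)^{-1/2}dt$. The response of the kernels to scaling is described by $\chi_j=-t\mu_j'/\mu_j$:

$$\chi_1=at,\qquad\chi_2=bt,\qquad\chi_3=ct-\varepsilon t\tanh\varepsilon t.$$

The difficulty specific to four waves is that $\chi_3$ is not monotone when $|\varepsilon|$ is close to $c$. However, differentiation and integration by parts give

$$
t\chi_j'\ge\chi_j-\omega,\qquad \int\chi_j\,d\mu_j^s=1-\frac12\int\frac{t}{t+s}\,d\mu_j^s\ge\frac12 , \tag{8}
$$

where $\omega=\max_y(y/\cosh y)^2$. We have $\omega<\frac12$, because $\cosh y>1+y^2/2\ge\sqrt2\,|y|$ for $y\neq0$. So $\chi_j$ crosses each level $\bar\chi\ge\frac12$ exactly once, upwards, at some $t_0$. For nondecreasing $F$ the product $(\chi_j-\bar\chi)[F-F(t_0)]$ is then nonnegative. Consequently

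$$\mathrm{Cov}(\chi_j,F)\ge0 \tag{9}$$

for any positive probability density under which $\chi_j$ has mean at least $\frac12$. Equality holds only for constant $F$.

With each soliton we associate the three probability measures

$$\Pi_j(dt)=P^{-1}\mu_j(t)C_j(t)\,dt,\qquad C_j(t)=\big(e^{t\partial_x^2}(f_j*f_j)\big)(0),$$

and denote their means by $E_j$. Each $\Pi_j$ is a mixture of the measures $\mu_j^s$ with $s>0$, so by (8) the numbers $n_j=E_j\chi_j$ lie in $(\frac12,1)$. Explicitly,

$$Pn_1=a\|u\|_2^2,\qquad Pn_2=b\|v\|_2^2,\qquad Pn_3=\tfrac12\textstyle\sum_\pm c_\pm\|w_\pm\|_2^2 .$$

Equations (2) give $\langle U',U'\rangle+\langle U,AU\rangle=3P$, and their first integral gives $\langle U,AU\rangle-\langle U',U'\rangle=2P$. Hence $S(U)=P$ and

$$n_1+n_2+n_3=\tfrac52 . \tag{10}$$

We can now prove uniqueness. Iterate $u_j^{(n+1)}=K_j*f_j^{(n)}$ from $u_j^{(0)}=K_j$, normalising each iterate to 1 at $x=0$. Properties 2 and 3 give $u_j^{(n)}\preceq u_j^{(n+1)}\preceq u_j$ for every soliton. The mixing measures therefore converge weakly on $(0,\infty)$, and the order passes to the limit. The limits satisfy $\kappa_ju_j^{(\infty)}=K_j*f_j^{(\infty)}$, where $\kappa_j=(K_j*f_j^{(\infty)})(0)$. Thus

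$$\bar u_j=(\kappa_k\kappa_l)^{-1/2}u_j^{(\infty)} \tag{11}$$

solves (7), and $\bar u_j\preceq u_j$ for every soliton.

By properties 1 and 3, $C_j/\bar C_j$ is nondecreasing. Applying (9) to $\bar\Pi_j$ with $F=d\Pi_j/d\bar\Pi_j$ gives $n_j\ge\bar n_j$. Both solitons obey (10), so equality holds and $C_j\propto\bar C_j$. Now $C_j(t)=\int e^{-t\xi^2}\hat f_j(\xi)^2d\xi/2\pi$, and functions in $\mathcal G$ have positive Fourier transforms. Hence $f_j\propto\bar f_j$, and so $u_j=\rho_j\bar u_j$ with constants $\rho_j>0$. Equations (7) require $\rho_j=\rho_k\rho_l$, which forces $\rho_j=1$.

The iteration also gives a *comparison principle*: if $\tilde K_j\preceq K_j$ for all $j$, the iteration for $\tilde K$ converges to a solution with $\tilde u_j\preceq u_j$. To use it, regard $a,b,c,\varepsilon$ as independent, as the arguments above allow. We call a vector field $X$ on this parameter space *narrowing* if every $K_j$ is nonincreasing, in the order $\preceq$, along its flow. With $h_j=-X\ln\mu_j$,

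$$X\!\int F\,d\mu_j^s=-\mathrm{Cov}_{\mu_j^s}(h_j,F).$$

So $X$ is narrowing if each $h_j$ is nondecreasing, or crosses each of its $\mu_j^s$-means once and upwards. In particular, by (8) and (9), the following fields are narrowing:

$$\partial_a,\quad\partial_b,\quad\partial_c,\quad D=c\partial_c+\varepsilon\partial_\varepsilon,\quad\Lambda=a\partial_a+b\partial_b+D.$$

The flow of $\Lambda$ multiplies all parameters by a factor $\tau$. It produces kernels $K_j^\tau$ with weights $\mu_j(\tau t)$, and the soliton $\tau U(\sqrt\tau\,x)$.

To find the even part of $\ker L_+$, fix $\beta>0$ and replace $\mu_1$ by $\tilde\mu_1=e^{-at}(1+\eta e^{-\beta t})$ with small $\eta>0$. For $\tau=1+\eta\beta/a$, the ratio $\tilde\mu_1/\mu_1$ decreases and $\tilde\mu_1(t)/\mu_1(\tau t)$ increases. Hence $K_j^\tau\preceq\tilde K_j\preceq K_j$ for all $j$, and comparison gives

$$u_j(\sqrt\tau\,x)/u_j(0)\le\tilde u_j(x)/\tilde u_j(0)\le u_j(x)/u_j(0).$$

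With (11) and the linear equations for $\tilde w_\pm$, this yields $\tilde U-U=O(\eta)$ in $L^2\cap L^\infty$. Subtracting the equations, we obtain

$$L_+(\tilde U-U)=\eta\,\big((a-\partial_x^2)(a+\beta-\partial_x^2)^{-1}f_1,\,0,\,0,\,0\big)+O(\eta^2)$$

in $L^2$. Any even $\phi\in\ker L_+$ therefore satisfies

$$\int\hat\phi_1\hat f_1\,\frac{\xi^2+a}{\xi^2+a+\beta}\,d\xi=0\qquad\text{for all }\beta>0.$$

Uniqueness of the Stieltjes transform and $\hat f_1>0$ give $\phi_1=0$. Likewise $\phi_2=0$, and then $\phi_3=\phi_4=0$. Uniqueness and the compactness used for existence make $U$ continuous in the parameters. The implicit function theorem on even functions makes it smooth. This proves (A).

We turn to stability, following the Vakhitov–Kolokolov argument and its matrix form [11,12]. For $q_i=U_i\theta_i$, Eqs. (2) give

$$
\langle q,L_-q\rangle=\sum_ig_i\!\int U_i^2|\theta_i'|^2+\int uv\big(w_+|\theta_1+\theta_2-\theta_3|^2+w_-|\theta_1+\theta_2-\theta_4|^2\big).
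$$

Thus $L_-\ge0$, and its kernel consists of the two phase rotations. The matrix $m$ maps this kernel onto the span of $B_1U$ and $B_2U$. Let $\mathcal T$ be the orthogonal complement of that span. If $\lambda\ne0$ is an eigenvalue of (3), then $0\neq p\in\mathcal T$ and

$$-\lambda^2=\frac{\langle p,L_+p\rangle}{\langle mp,L_-^{-1}mp\rangle}. \tag{12}$$

The denominator is positive although $m$ is indefinite. So $\lambda^2$ is real, which rules out oscillatory instabilities. The essential spectrum is that of the free equations and is imaginary. Conversely, critical points of (12) on $\mathcal T$ with negative values give growing modes. Since $M$ decays at infinity, the min–max principle shows that the number of growing modes equals the number of negative directions of $L_+$ on $\mathcal T$.

At fixed $\delta$, the gradient of $P=S(U)$ with respect to $(a,b)$ is $(Q_1,Q_2)$. Its Hessian is $H_{ij}=-2\langle B_iU,L_+^{-1}B_jU\rangle$, and $J=\det H$. The constrained index formula [13] states that restriction to $\mathcal T$ lowers the number of negative directions of $L_+$ by the number of nonnegative eigenvalues of $H$, and raises the dimension of the kernel by $\dim\ker H$. By (A), $H$ therefore always has a negative eigenvalue. One negative direction of $L_+$ survives on $\mathcal T$ if $J>0$, and none survives if $J\le0$.

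If $J<0$, the kernel on $\mathcal T$ is spanned by $U'$. For large $R$, the conserved functional $S+R\sum_i[Q_i-Q_i(U)]^2$ then has a Hessian that is coercive in $H^1$ transversally to the three symmetry directions. It is a Lyapunov functional for the orbit of $U$, which gives nonlinear stability [14]. This proves (B). It also shows that $J<0$ *as soon as $P$ has a positive second derivative along one straight line in the $(a,b)$ plane.*

To find such lines, put $\ell=\ln P$ and again treat $a,b,c,\varepsilon$ as independent, with subscripts denoting partial derivatives. From $XP=\langle U,(XA)U\rangle$ we obtain

$$\ell_a=E_1t,\qquad\ell_b=E_2t,\qquad\ell_c=E_3t,\qquad\ell_\varepsilon=-E_3(t\tanh\varepsilon t). \tag{13}$$

The derivative of any such mean splits as

$$X(E_jF)=\big[E_j(XF)-\mathrm{Cov}_{\Pi_j}(h_j,F)\big]+I_X(F). \tag{14}$$

The bracket is the derivative at frozen $C_j$. The term $I_X$, linear in $X$, comes from the change of $C_j$. Along a narrowing field the ratio of the new $C_j$ to the old one is nonincreasing in $t$, by comparison and properties 1 and 3. Hence

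$$I_X(F)\le0\qquad\text{for narrowing }X\text{ and nondecreasing }F. \tag{15}$$

In particular $\ell_{ab}$, $\ell_{ac}$, $\ell_{bc}$, $D\ell_a$ and $D\ell_b$ are nonpositive. Since $P$ is homogeneous of degree $5/2$, each derivative in (13) has degree $-1$. Euler's identity now gives

$$a\ell_{aa}+b\ell_{ab}\ge-\ell_a,\qquad b\ell_{bb}+a\ell_{ab}\ge-\ell_b,\qquad D\ell_c\ge-\ell_c. \tag{16}$$

As the first line, increase $a$ and $b$ equally, which leaves $c$ and $\varepsilon$ fixed. By (16) and $(2-a/b-b/a)\ell_{ab}\ge0$, we have $(\partial_a+\partial_b)^2\ell\ge-\ell_a/a-\ell_b/b$. With $e_j=1-n_j$, this gives

$$\frac{b^2}{P}(\partial_a+\partial_b)^2P\ge2\gamma n_1n_2-\gamma^2n_1e_1-n_2e_2 . \tag{17}$$

If $\gamma\le\frac14$ and $e_1+e_2\le2\gamma$, then $2\gamma n_1-e_2\ge e_1/2$. The right side of (17) is then at least $e_1/4-e_1/16>0$. By (10) we always have $e_1+e_2<\frac12$. So the right side, regarded as a concave quadratic in $\gamma$ with $n_1,n_2$ held fixed, is positive at $\gamma=\frac14$. By symmetry it is positive at $\gamma=4$, and hence in between. This proves the first part of (4).

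As the second line, take $(\tau a,\tau b)$ at fixed $\delta$. Along it $P$ equals $\tau^{5/2}P(a,b,c/\tau,\varepsilon)$. With $n_c=c\ell_c$,

$$P^{-1}\partial_\tau^2P\big|_{\tau=1}=\tfrac{15}4-3n_c+n_c^2+c^2\ell_{cc}. \tag{18}$$

Suppose $\alpha\ge4|1-\gamma|$, that is, $|\varepsilon|\le c/4$. The maximum of $(y\tanh y)'$ equals the positive root of $y\tanh y=1$, which is below $6/5$ because $e^{12/5}>11$. The field $X=D-\frac7{10}c\partial_c$ therefore has an increasing $h_3=\frac3{10}ct-\varepsilon t\tanh\varepsilon t$. Equations (14) and (15) give $X\ell_c\le0$, and then (16) gives $c^2\ell_{cc}\ge-\frac{10}7n_c$. Since $C_3$ decreases,

$$n_c\le\frac{c\int t\mu_3\,dt}{\int\mu_3\,dt}=\frac{c^2+\varepsilon^2}{c^2-\varepsilon^2}\le\frac{17}{15}.$$

Thus (18) is at least $\frac{15}4-\frac{31}7n_c+n_c^2\ge\frac{97}{6300}>0$, which proves the second part of (4).

It remains to study the edges of the existence domain. In the problem used for existence, optimise over the splitting of $w$ into $w_\pm$, over the three amplitudes, and over $u_j$. This gives

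$$
\frac1P=\max_{\phi_k,\phi_l}\frac{\int\phi_k\phi_l\,[K_j*(\phi_k\phi_l)]\,dx}{T_k(\phi_k)\,T_l(\phi_l)},\qquad T_k(\phi)=\int\frac{|\hat\phi|^2}{\hat K_k}\,\frac{d\xi}{2\pi}, \tag{19}
$$

with the maximum attained at the soliton. The numerator is at most $K_j(0)\|\phi_k\|_2^2\|\phi_l\|_2^2$. All three kernels obey $1/\hat K_k(\xi)\ge1/\hat K_k(0)+\xi^2/4$. Hence

$$P\ge P_0\equiv[K_j(0)\hat K_k(0)\hat K_l(0)]^{-1}.$$

Now let $b\to0$ (with $j=2$), or $\min c_\pm\to0$ at fixed $a,b$ (with $j=3$). In both cases $K_j(x)/K_j(0)\to1$ locally uniformly, so wide trial functions $\phi_k=\phi_l$ show that $P/P_0\to1$. The same bounds then force $\|u_k'\|_2^2=o(P)$ for $k\ne j$. Since

$$Pe_1=\|u'\|_2^2,\qquad Pe_2=\|v'\|_2^2,\qquad Pe_3=\tfrac12\textstyle\sum_\pm\|w_\pm'\|_2^2\le\|w'\|_2^2,$$

we obtain $e_k\to0$ for $k\ne j$. At the cutoff $\alpha\to|1-\gamma|$ this means $e_1,e_2\to0$. The right side of (17) tends to $2\gamma>0$, so $J<0$ near the cutoff.

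For $b\to0$ we have $n_1,n_3\to1$, and $n_2\to\frac12$ by (10). Recall that $\Pi_j$ is a mixture of the $\mu_j^s$. By (8), the mixing variable satisfies $s\to\infty$ in probability for $j=1,3$, and $bs\to0$ in probability for $j=2$. So $\Pi_1$ and $\Pi_3$ approach the measures obtained with constant $C_j$, and the law of $bt$ under $\Pi_2$ approaches that obtained with $C_2=t^{-1/2}$. All moments converge too, since each $\mu_j^s$ is stochastically smaller than the normalised measure $\mu_j\,dt$. Moreover,

$$
P_0=\frac{a\sqrt b\,(c^2-\varepsilon^2)}{2c}\ \propto\ \Big[\int\mu_1\,dt\int\mu_2\,t^{-1/2}dt\int\mu_3\,dt\Big]^{-1}.
$$

Let $Y$ be one of $\partial_a$, $b\partial_b$, $\partial_\varepsilon$, so that $Y\ell=E_jF$ with monotone $F$ by (13). Let $X$ be one of these three fields or $\Lambda$. The convergence just proved shows that $Y\ell=Y\ln P_0+o(1)$, and that the bracket in (14) equals $XY\ln P_0+o(1)$. We must still show that $I_X(F)\to0$.

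For $X=\Lambda$ this follows from Euler's identity, since $Y\ell$ and $Y\ln P_0$ are homogeneous of the same degree. For the other three fields, $\Lambda\pm\eta X$ is narrowing for some $\eta>0$ independent of small $b$. This is clear for $\partial_a$ and $b\partial_b$. For $\partial_\varepsilon$ we have $h_3=\chi_3\mp\eta t\tanh\varepsilon t$. Because $\chi_3\ge(c-|\varepsilon|)t$, the functions $h_3$ and $th_3'$ differ from $\chi_3$ and $t\chi_3'$ by $O(\eta)\chi_3$. As $\omega<\frac12$ strictly, (8) still forces $h_3$ to cross each of its means once and upwards. Linearity and (15) now give $|I_X|\le|I_\Lambda|/\eta\to0$.

We may therefore compute the leading term of $J$ from $P_0$. At fixed $\delta$ the two derivatives in $J$ are $\partial_a+\sigma\partial_\varepsilon$ and $\partial_b-\sigma\partial_\varepsilon$. With $G(a)=\sigma a(\delta^2-a^2)/(2\delta)$, we find

$$
\frac{P}{\sqrt b}\to G,\qquad\frac{H_{11}}P\to\frac{G''}G,\qquad\frac{bH_{12}}P\to\frac{G'}{2G},\qquad\frac{b^2H_{22}}P\to-\frac14 .
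$$

Hence $bJ\to-(G^2)''/8$, which at $a=1$ is (5). This completes the proof of (C).

Equation (5) shows that unstable solitons do exist. For fixed $\alpha>1$ and all sufficiently small $\gamma$, the soliton is linearly unstable if

$$6-\sqrt{21}<\alpha^2<6+\sqrt{21}\qquad(\text{approximately }1.19<\alpha<3.25),$$

and nonlinearly stable if $\alpha$ lies outside the closure of this interval. Exchanging the forward and backward waves maps $(\alpha,\gamma)$ to $(\alpha/\gamma,1/\gamma)$, so the same window appears for $\alpha/\gamma$ as $\gamma\to\infty$. By (4), all instability is confined to the corner $\gamma<\frac14$, $\alpha<4(1-\gamma)$ and its image under this map. The least-power soliton reported in Ref. [2], at $\alpha=3.15$ and $\gamma=1$, is thus nonlinearly stable, also against perturbations that break the forward–backward symmetry.

Inside the two corners we have not obtained the curve $J=0$ in closed form, and we do not decide nonlinear stability on that curve. As in Ref. [2], stability refers to evolution along $z$. The time-dependent problem with inputs at both crystal faces is a separate question.

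In conclusion, we have proved that the counterpropagating QPM model has a unique, nondegenerate fundamental soliton throughout its existence domain. Oscillatory instabilities never occur, and the sign of one determinant decides linear stability everywhere. The solitons are nonlinearly stable in the explicit domains (4), and the limiting window of instability is given exactly by (5).

**References**

[1] A. V. Buryak, P. Di Trapani, D. V. Skryabin, and S. Trillo, Phys. Rep. **370**, 63 (2002).

[2] K. Y. Kolossovski, A. V. Buryak, and R. A. Sammut, arXiv:patt-sol/9906002 (1999).

[3] A. V. Buryak, Yu. S. Kivshar, and S. Trillo, Phys. Rev. Lett. **77**, 5210 (1996).

[4] O. Lopes, Electron. J. Differential Equations **2009**, No. 162.

[5] O. Lopes, Electron. J. Differential Equations **2014**, No. 153.

[6] H. Hirayama and M. Ikeda, arXiv:2608.12983 (2026).

[7] R. Chen and J. Wang, arXiv:2612.05010 (2026).

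[8] W. Chen, C. Li, and B. Ou, Commun. Pure Appl. Math. **59**, 330 (2006).

[9] R. Holley, Commun. Math. Phys. **36**, 227 (1974).

[10] S. Buchholz, arXiv:1909.03021 (2019); M. Sellke, arXiv:2402.18737 (2024).

[11] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).

[12] D. E. Pelinovsky and Yu. S. Kivshar, Phys. Rev. E **62**, 8668 (2000).

[13] T. Kapitula and K. Promislow, *Spectral and Dynamical Stability of Nonlinear Waves* (Springer, New York, 2013), Chap. 5.

[14] M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **94**, 308 (1990).
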